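\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{example}[definition]{Example}
\newtheorem{theorem}[definition]{Theorem}
\newenvironment{proof}{\noindent{\bf Proof}\ \ }{\hfill$\Box$\vskip 0.2cm}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}

\begin{document}
\title{\bf Unique Solvability of the Holomorphic Goursat Problem is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Goursat problem $f(\partial)u=g$, $u=O(x^\alpha)$, where $f$ is a form of degree $|\alpha|$ with rational coefficients. We prove that no algorithm decides whether it has a unique holomorphic solution for every holomorphic $g$. This property is $\Sigma^0_2$-complete already for one equation in seven variables, of a fixed order, whose coefficients depend affinely on one rational parameter. In our family the formal solution always exists and is unique, so it is convergence alone that cannot be decided. For square systems the same holds in three variables. In two variables formal and holomorphic solvability coincide and reduce to Skolem's problem on linear recurrences.
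\end{abstract}

\section{Introduction}

In the theory of Riquier~\cite{Riquier} and Janet~\cite{Janet} every equation of a differential system is solved for its highest derivative with respect to a ranking. The Taylor coefficients of a solution then split into those prescribed freely and those computed recursively. The Goursat problem drops the ranking. One selects a derivative $\partial^\alpha$ of top order in an equation $f(\partial)u=g$ and prescribes the coefficients of all monomials not divisible by $x^\alpha$. For $x^\alpha=x_1^d$ this is the Cauchy problem. In general the remaining coefficients are no longer determined one after another.

Unique solvability in holomorphic germs is classical when the other terms of top order are small compared with $\partial^\alpha$, see~\cite[Section 5.1]{Hormander}. Outside this range the known precise results concern mostly two variables. Leray~\cite{Leray} found that solvability can depend on the Diophantine nature of a coefficient. Miyake and Yoshino~\cite{MY} characterized the Fredholm property through factorization of a Toeplitz symbol; see also~\cite{Yoshino}. Shapiro~\cite{Shapiro} connected the Goursat problem with Fischer decompositions and asked which further pairs of polynomials admit them. In commutative algebra the formal problem is the question whether the monomials outside a monomial ideal form a basis of a quotient ring. Involutive reduction gives a finite test if the monomial ideal is quasi-stable~\cite{CMR}, but for $(x^\alpha)$ this covers only the Cauchy problem.

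In more than two variables we know of no necessary and sufficient condition for holomorphic solvability that can be checked on the coefficients, even for one homogeneous equation over $\Q$. Denef and Lipshitz~\cite{DL84,DL89} proved that existence and convergence of power series solutions are undecidable for equations with variable coefficients and for nonlinear equations. Their constructions do not apply to linear equations with constant coefficients.

We show here that no such condition exists, and we find the exact degree of unsolvability. Holomorphic solvability is $\Sigma^0_2$-complete, for systems in three variables and for one equation in seven. Thus it cannot be decided even with an oracle for the halting problem. The obstruction is a sequence of small divisors, of size $2^{-m(m+1)/2}$ in degree $m$, produced by an equation with rational coefficients. In two variables this cannot happen.

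The proof has two steps. First we make the Toeplitz matrices of a system follow a computation and become almost singular whenever the computation produces a given output. Here we use Minsky's machines~\cite{Minsky} in Conway's arithmetic form~\cite{Conway}. Then we replace any system by one equation with four more variables. This step uses a symbol of Douglas and Howe~\cite{DH} and a second order perturbation argument, in the spirit of the perturbation gadgets of~\cite{KKR}.

Section 2 translates the problem into finite matrices. Section 3 treats two variables. Section 4 contains the construction for systems, and Section 5 the passage to one equation and the main results. Section 6 states what is left open.

\section{Background of the Toeplitz Approach}

Let $x=(x_1,\ldots,x_n)$, and let $V_m$ be the space of complex forms of degree $m$. The monomials are taken as an orthonormal basis, and $\|\cdot\|$ denotes the Euclidean or the operator norm. The letter $C$ stands for constants that do not depend on $m$.

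\begin{definition}{\em Let $\alpha\in\N^n$, and let $F$ be an $r\times r$ matrix of forms of degree $|\alpha|$. The {\em Goursat problem} $(F,\alpha)$ is
\begin{equation}\label{goursat}
F(\partial)u=g,\qquad x^\alpha \text{ divides every component of } u .
\end{equation}
It is {\em formally well posed} if it has a unique formal solution for every vector $g$ of formal power series. It is {\em holomorphically well posed} if it has a unique convergent solution for every convergent $g$.}
\end{definition}

Nonzero data on the coordinate hyperplanes are reduced to (\ref{goursat}) by subtraction.

\begin{definition}{\em A {\em symbol} is a square matrix $a$ of Laurent polynomials that are homogeneous of degree zero. The operator $T_m(a)$ on $V_m^r$ multiplies by $a$ and then deletes all terms with a negative exponent. The symbol of $(F,\alpha)$ is $x^{-\alpha}F^{\top}$.}
\end{definition}

Every symbol belongs to a Goursat problem, since $\alpha$ may be taken large. The norm of $T_m(a)$ is at most the sum of the norms of the coefficients of $a$. The link between the two notions is well known, cf.~\cite{MY}.

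\begin{proposition}\label{criterion}
A Goursat problem with symbol $a$ is formally well posed iff all $T_m(a)$ are invertible. It is holomorphically well posed iff, in addition, $\|T_m(a)^{-1}\|\le C^{m+1}$ for some $C$ and all $m$.
\end{proposition}

\begin{proof}
Write
$$u=\sum_\beta u_\beta\frac{x^{\alpha+\beta}}{(\alpha+\beta)!},\qquad g=\sum_\beta g_\beta\frac{x^\beta}{\beta!},$$
and collect the coefficients with $|\beta|=m$ into vectors $u^{(m)}$, $g^{(m)}$. Then (\ref{goursat}) reads $T_m(a)^{\top}u^{(m)}=g^{(m)}$ for all $m$. This gives the first assertion.

For $|\beta|=m$ we have $n^{-m}m!\le\beta!\le(\alpha+\beta)!\le 2^{m+|\alpha|}|\alpha|!\,m!$. Hence $u$ converges iff $\|u^{(m)}\|\le C^{m+1}m!$ for some $C$, and likewise for $g$. So the stated bound is sufficient.

Conversely, let the problem be holomorphically well posed. Uniqueness for polynomials shows that all $T_m(a)$ are invertible. Choose $g^{(m)}$ of norm $m!$ so that $\|u^{(m)}\|=m!\,\|T_m(a)^{-1}\|$. Then $g$ converges, hence so does $u$, and the bound follows.
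\end{proof}

\begin{definition}{\em Two sequences of square matrices $(A_m)$ and $(A'_m)$ are {\em equivalent} if $A_m$ and $A'_m$ are invertible for the same $m$, and for these $m$ each of the numbers $1+\|A_m^{-1}\|$, $1+\|(A'_m)^{-1}\|$ is at most $C(m+1)^C$ times the other.}
\end{definition}

Both conditions of Proposition~\ref{criterion} are preserved under equivalence. We shall obtain equivalences from Schur complements.

\begin{lemma}\label{schur}
Let $T=\begin{pmatrix}X&Y\\ Z&U\end{pmatrix}$, where $U$ is invertible and $\|Y\|,\|Z\|,\|U^{-1}\|\le K$. Put $\Sigma=X-YU^{-1}Z$. Then $T$ is invertible iff $\Sigma$ is, and in this case
$$\|\Sigma^{-1}\|\le\|T^{-1}\|\le K+(1+K^2)^2\,\|\Sigma^{-1}\| .$$
\end{lemma}

\begin{proof}
We have $\det T=\det U\det\Sigma$ and
$$T^{-1}=\begin{pmatrix}0&0\\0&U^{-1}\end{pmatrix}+\begin{pmatrix}I\\-U^{-1}Z\end{pmatrix}\Sigma^{-1}\begin{pmatrix}I&-YU^{-1}\end{pmatrix}.$$
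\end{proof}

We also need the finite section theorem of Baxter and Gohberg--Feldman.

\begin{theorem}{\em\cite[Chapter 2]{BS}}\label{sections}
Let $\varphi=\sum\varphi_j\tau^j$ be a Laurent polynomial with no zeros on the unit circle and with winding number zero. Then the matrices $(\varphi_{i-j})_{0\le i,j\le k}$ are invertible for all large $k$, and the norms of their inverses are bounded.
\end{theorem}

A {\em register machine} has finitely many registers, holding natural numbers, and finitely many instructions. An instruction of the first kind adds $1$ to a register and names the next instruction. One of the second kind tests a register, subtracts $1$ if it is positive, and names the next instruction according to the outcome. Register machines compute all recursive functions~\cite{Minsky}. We use this fact in the following form.

\begin{theorem}{\em\cite{Minsky}}\label{minsky}
Let $c_1,c_2,\ldots$ be a computable sequence of rational numbers in $[0,1]$. There is a register machine with a distinguished {\em output} instruction which, started with empty registers, executes this instruction infinitely often. Immediately after its $k$-th execution, the first two registers contain $\mu_k$ and $\nu_k\ge1$ with $c_k=\mu_k/\nu_k$.
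\end{theorem}

\section{Problems in Two Variables}

For $n=2$ a scalar symbol is a Laurent polynomial in $\tau=x_1/x_2$, and $T_m$ is its Toeplitz matrix of order $m+1$.

\begin{example}{\em Small divisors, cf.~\cite{Leray}. Let $F=x_1x_2-\lambda(x_1^2+x_2^2)$ and $\alpha=(1,1)$, where $1/(2\lambda)=\cos\pi\vartheta$ and $0<\vartheta<1$. The matrix $T_m$ is symmetric with eigenvalues $1-2\lambda\cos\frac{j\pi}{m+2}$, $1\le j\le m+1$. The problem is formally well posed iff $\vartheta$ is irrational. It is not holomorphically well posed if $\vartheta$ has rational approximations that are better than exponential in the denominator.}
\end{example}

The next symbol is taken from Douglas and Howe~\cite{DH}. Exactly one of its Toeplitz matrices is singular.

\begin{proposition}\label{dh}
Let $\varphi=16\tau^2-36\tau+27\tau^{-1}$. Then $T_0(\varphi)=0$, all $T_k(\varphi)$ with $k\ge1$ are invertible, and the norms of their inverses are bounded.
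\end{proposition}

\begin{proof}
The constant term of $\varphi$ is zero. Put $q=\tau\varphi=27(1+2v)(1-v)^2$, where $v=2\tau/3$. A polynomial $h(\tau)$ of degree at most $k$ lies in the kernel of $T_k(\varphi)$ iff $qh$ is constant modulo $\tau^{k+2}$. A nonzero such $h$ exists iff the coefficient of $\tau^{k+1}$ in $1/q$ vanishes. But
$$\frac1{(1+2v)(1-v)^2}=\sum_{j\ge0}\frac{(-2)^{j+2}+3j+5}{9}\,v^j ,$$
and the coefficient vanishes only for $j=1$. The roots of $q$ are $-3/4$, $3/2$, $3/2$. So $\varphi$ has winding number zero, and Theorem~\ref{sections} gives the bound.
\end{proof}

\begin{proposition}\label{two}
A Goursat problem in two variables with rational coefficients is holomorphically well posed iff it is formally well posed. The numbers $\det T_m$ satisfy a computable linear recurrence with constant rational coefficients.
\end{proposition}

\begin{proof}
Clear denominators. Then $T_m$ is an integer matrix of order $r(m+1)$ whose rows have bounded norm. By Hadamard's inequality all its minors are at most $C^{m+1}$ in absolute value. A nonzero determinant is at least $1$ in absolute value, so Cramer's rule gives the bound of Proposition~\ref{criterion}.

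Order the basis by the exponent of $x_1$. Then $T_m$ is a leading principal submatrix of one infinite band matrix, of bandwidth $\omega$ say, which is invariant under the diagonal shift by $r$. Expand the determinant by assigning columns to the rows in their natural order, and regard the columns with index $\le0$ as used. After $k$ rows, all columns $\le k-\omega$ must have been used, and no column $>k+\omega$ has been. The set of used columns in the window between these bounds determines the possible next choices and their signs. Hence $\det T_m$ is a fixed diagonal entry of $M^{m+1}$ for a computable transfer matrix $M$.
\end{proof}

Thus for $n=2$ well-posedness reduces to Skolem's problem, which asks whether a linear recurrence sequence has a zero term. Algorithms for that problem have been announced in the recent preprints~\cite{Baccetti,Skolem}. We do not use them below.

\section{Systems in Three Variables}

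In this section the variables are $x,y,t$. For a Laurent monomial $\omega$ of degree zero we write $[\omega]=T_m(\omega)$. It sends a monomial $v$ to $\omega v$ if this is a polynomial, and to zero otherwise. The operators
$$Z_x=[1]-[x/t][t/x],\qquad Z_y=[1]-[y/t][t/y],\qquad Z_t=[1]-[t/x][x/t]$$
are the projections onto the monomials not divisible by $x$, $y$, $t$, respectively.

\begin{definition}{\em A {\em flowchart} consists of a finite set of states, a finite-dimensional space $E$, and finitely many rules. A {\em rule} leads from one state to another, possibly the same. It carries a {\em weight} $W\in{\rm End}\,E$ and an {\em action} $R$, which is a product of operators $[\omega],Z_x,Z_y,Z_t$. Take one copy of $V_m\otimes E$ for each state. A rule maps the copy of its source to the copy of its target by $R\otimes W$. The sum of these maps is the {\em transition operator} $Q_m$.}
\end{definition}

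Products of Toeplitz operators are removed by the usual linearization trick, which goes back to Higman~\cite{Higman}.

\begin{proposition}\label{linear}
For every flowchart there is a symbol $a$ such that $(T_m(a))$ is equivalent to $(I-Q_m)$. If the weights are rational and depend affinely on a parameter, then so do the coefficients of $a$.
\end{proposition}

\begin{proof}
Expand the projections and absorb the signs in the weights. Every action now has the form $[\omega_s]\cdots[\omega_1]$. Replace the rule by a chain of $s$ rules through $s-1$ new states, with actions $[\omega_1],\ldots,[\omega_s]$ and weights $W,I,\ldots,I$. The new transition operator $\hat Q_m$ satisfies $I-\hat Q_m=T_m(a)$ for a symbol $a$ independent of $m$. Its block on the new states is nilpotent of bounded index. The Schur complement of the corresponding block of $I-\hat Q_m$ is $I-Q_m$. Apply Lemma~\ref{schur}.
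\end{proof}

Fix a sequence $(c_k)$ and a machine as in Theorem~\ref{minsky}, with at least two instructions. We encode the machine following~\cite{Conway}. Take distinct primes: $\pi_i$ for each instruction, $p_j$ for each register, and one more prime $\pi$. Let $p$ be their product. If the machine is about to execute instruction $i$ and its registers contain $r_1,r_2,\ldots$, then a {\em code} of this situation is any number $\pi^e\pi_i\prod_jp_j^{r_j}$.

The residue $\rho$ of a code $N$ modulo $p$ is divisible by exactly one $\pi_i$; in particular $0<\rho<p$. Only such residues are considered below. The residue determines the instruction and the outcome of its test. Hence the next situation has a code $\lambda_\rho N$, where $\lambda_\rho$ is a rational number whose denominator divides both $p$ and $\rho$. Multiplying by a power of $\pi$, we make $\lambda_\rho>1$. The numbers $A_\rho=\lambda_\rho p$ and $B_\rho=\lambda_\rho\rho$ are positive integers, and a step of the machine is
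$$N=pj+\rho\ \longmapsto\ A_\rho j+B_\rho .$$
The run of the machine gives a strictly increasing sequence of codes $N_0<N_1<\cdots$. Let $m_k$ be the code immediately after the $k$-th output.

Let $c$ be a real parameter and $\theta\in\{0,1\}$. Put $E=\C^4\otimes\C^2$, and let $J$ be the rotation of $\C^2$ by a right angle. If the step with residue $\rho$ changes the first two registers by $d_1,d_2\in\{0,\pm1\}$, put
$$W_\rho(v_0,v_1,v_2,v_3)=(v_0,\ v_1+d_1v_0,\ v_2+d_2v_0,\ v_3).$$
Put $H={\rm diag}(1,1,1,\frac12)$. These maps act on the first factor of $E$. Define $\iota:\C^2\to E$ and $\eta:E\to\C^2$ by
$$\iota(\xi)=(1,0,0,1)\otimes\xi,\qquad \eta(v\otimes\xi)=(v_0+v_1-cv_2)\,\xi-\theta v_3J\xi .$$
Our flowchart has the states $D$, $M_\rho$, $S$, $S'$ and the following rules. Actions are read from right to left. Rule 5 is present only if $\rho$ belongs to the output instruction.

\begin{center}
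\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|r|l|l|c|}\hline
 & states & action & weight\\ \hline
1 & $D\to D$ & $[x^{-p}\,y\,t^{p-1}]$ & $I$\\
2 & $D\to M_\rho$ & $Z_x[(t/x)^\rho]$ & $W_\rho$\\
3 & $M_\rho\to M_\rho$ & $[x^{A_\rho}\,y^{-1}\,t^{1-A_\rho}]$ & $I$\\
4 & $M_\rho\to D$ & $[(x/t)^{B_\rho}]Z_y$ & $I$\\
5 & $M_\rho\to S$ & $Z_t[(x/t)^{B_\rho}]Z_y$ & $I$\\ \hline
6 & $S\to S$ & $[y/x]$ & $H$\\
7 & $S\to S'$ & $[t/y]Z_x$ & $I$\\
8 & $S'\to S'$ & $[x/y]$ & $I$\\
9 & $S'\to S$ & $Z_y$ & $I$\\ \hline
10 & $S\to D$ & $[(x/t)^{N_0}]Z_xZ_y$ & $\iota\eta$\\ \hline
\end{tabular}
\end{center}

Rules 1--5 run the machine. Rules 6--9 sweep out the triangle of exponents and produce a very small number. Rule 10 closes the loop.

\begin{proposition}\label{flow}
The sequence $(I-Q_m)$ is equivalent to the sequence of $2\times2$ matrices
\begin{equation}\label{lambda}
\Lambda_m=\begin{cases}(c\nu_k-\mu_k)\,I+\theta\,2^{-m(m+1)/2}J&\text{if } m=m_k,\\ I&\text{if $m$ is none of the $m_k$.}\end{cases}
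\end{equation}
\end{proposition}

\begin{proof}
A {\em position} is a state together with a monomial $x^iy^jt^l$ of degree $m$. Every action sends a monomial to a monomial or to zero. So rules 1--9 define a weighted directed graph on the $O((m+1)^2)$ positions. Let $Q'_m$ be their contribution to $Q_m$.

{\em The graph has no cycles.} No edge leads from $S,S'$ back to $D,M_\rho$. Give a position the value $i+pj$ in state $D$ and $i+A_\rho j+B_\rho$ in state $M_\rho$. Rules 1, 3 and 4 preserve the value. Rule 2 applies only if $i=\rho$, and it multiplies the positive value $\rho+pj$ by $\lambda_\rho>1$. Hence a cycle through these states avoids rule 2, and so it uses only rule 1 or only rule 3. This is impossible, as these rules decrease $i$ and $j$, respectively.

On $S,S'$, rule 7 increases $l$ and the other rules preserve it. A cycle there would use only rule 6 or only rule 8, which is impossible for the same reason.

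{\em The inverse $G_m=(I-Q'_m)^{-1}$ is polynomially bounded.} Its entries are sums of weights of paths, and a path has length $O((m+1)^2)$. Apart from rule 5, at most one rule applies at each position. A path uses rule 5 at most once. So only polynomially many paths start at a given position. The matrices $W_\rho$ and $H$ commute, $\|H\|=1$, and a product of $s$ matrices $W_\rho$ has norm at most $1+2s$. Therefore $\|G_m\|\le C(m+1)^C$.

{\em The closing rule.} Rule 10 vanishes if $m<N_0$, and then the assertion is already proved. Let $m\ge N_0$. Then rule 10 applies only at $(S,t^m)$ and leads to $(D,x^{N_0}t^{m-N_0})$. Thus $Q_m=Q'_m+\iota_m\eta_m$, where $\eta_m$ applies $\eta$ at the first of these positions and $\iota_m$ inserts $\iota(\xi)$ at the second. The two Schur complements of
$$\begin{pmatrix}I&\eta_m\\ \iota_m&I-Q'_m\end{pmatrix}$$
are $I-Q_m$ and $I-\eta_mG_m\iota_m$. By Lemma~\ref{schur} these sequences are equivalent. It remains to find all paths from $(D,x^{N_0}t^{m-N_0})$ to $(S,t^m)$.

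Start at $(D,x^Nt^{m-N})$, where $N=pj+\rho$ is a code of the run, and let $N'=A_\rho j+B_\rho$ be the next code. The path must use rule 1 exactly $j$ times, then rule 2, and then rule 3 exactly $j$ times. If $N'>m$, the exponent of $t$ runs out before the path can leave $M_\rho$. If $N'\le m$, rule 4 leads to $(D,x^{N'}t^{m-N'})$. Rule 5 is available precisely when the step is an output and $N'=m$, and it leads to $(S,x^m)$. Since the codes increase strictly, the state $S$ is entered iff $m=m_k$ for some $k$, and then along a single path.

From $(S,x^it^{m-i})$ with $i\ge1$ the path uses rule 6 exactly $i$ times, and then rules 7, 8, 9 bring it to $(S,x^{i-1}t^{m-i+1})$. So it reaches $(S,t^m)$ after $m(m+1)/2$ uses of rule 6. The weight of the whole path sends $(1,0,0,1)$ to $(1,\mu_k,\nu_k,2^{-m(m+1)/2})$. Applying $\eta$, we obtain $I-\eta_mG_m\iota_m=\Lambda_m$.
\end{proof}

\begin{theorem}\label{systems}
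Let $(c_k)$ be a computable sequence of rational numbers in $[0,1]$. In three variables there are families of Goursat problems $(F_0+cF_1,\alpha)$, with $F_0,F_1$ rational, that behave in either of the following ways for rational $c\in[0,1]$.
\begin{enumerate}
\item[(a)] The problem is holomorphically well posed if $c$ does not occur in the sequence, and is not even formally well posed if it does.
\item[(b)] The problem is always formally well posed. It is holomorphically well posed iff $c$ occurs in the sequence only finitely many times.
\end{enumerate}
\end{theorem}

\begin{proof}
By Propositions~\ref{criterion}, \ref{linear} and~\ref{flow} it suffices to examine (\ref{lambda}). For real $\delta,\sigma$ the matrix $\delta I+\sigma J$ is $\sqrt{\delta^2+\sigma^2}$ times an orthogonal matrix. If $c\ne c_k$, then $|c\nu_k-\mu_k|$ is at least the reciprocal of the denominator of $c$. So $\Lambda_m^{-1}$ exists and is bounded for all $m$ other than those $m_k$ with $c_k=c$. For the latter, $\Lambda_m=0$ if $\theta=0$, and $\|\Lambda_m^{-1}\|=2^{m(m+1)/2}$ if $\theta=1$. These two choices give (a) and (b).
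\end{proof}

\section{A Single Equation}

We now store the index of a component in the exponents of two new variables $z_1,z_2$. The difficulty is that a scalar symbol acts in all degrees in $z$, whereas only one degree carries the intended meaning. Two further variables $w_1,w_2$ and the symbol of Proposition~\ref{dh} make all other degrees harmless.

\begin{theorem}\label{scalar}
Let $a=a_0+ca_1$ be an $r\times r$ symbol in $n$ variables, with $r\ge2$ and $a_0,a_1$ rational. There is a scalar symbol $b=b_0+cb_1$ in $n+4$ variables, with $b_0,b_1$ rational, that has the following property for $|c|\le1$. The operators $T_m(b)$ are invertible for $m<r-1$, and the sequence $(T_{m+r-1}(b))$ is equivalent to $(T_m(a))$.
\end{theorem}

\begin{proof}
We omit the degree from the notation $T(\cdot)$. Let $\Phi=T(\varphi(w_1/w_2))$. This operator preserves the degree in $w$ and commutes with multiplication by $x_i$ and $z_i$. By Proposition~\ref{dh} it vanishes on monomials free of $w$, and it has a uniformly bounded inverse on the span of the other monomials.

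For $\gamma\in\N^2$ let $\psi_\gamma=\Phi(w^\gamma)$, a form of degree $|\gamma|$ in $w$. Let $\gamma_1,\ldots,\gamma_r$ be all the exponents of degree $r-1$. For a small rational $\varepsilon>0$ put
\begin{align*}
\ell&=\sum_{|\gamma|=r}\bigl(\psi_\gamma\, z^{-\gamma}+z^\gamma w^{-\gamma}\bigr),\\
s&=\sum_{j}\bigl(\psi_{\gamma_j}+\varepsilon^4w^{\gamma_j}\bigr)z^{-\gamma_j}+\sum_{i,j}\bigl(\delta_{ij}-a_{ij}(x)\bigr)z^{\gamma_i}w^{-\gamma_j},\\
b&=\varphi(w_1/w_2)+\varepsilon\ell+\varepsilon^2s+\varepsilon^4 .
\end{align*}
The operator $T(b)$ preserves the degree $m$ in $x$ and the total degree $\kappa$ in $z,w$. We examine each block $(m,\kappa)$. All $O$-terms below are uniform in $m$, $\kappa$ and $|c|\le1$, so one choice of $\varepsilon$ serves for all blocks. In particular $\Phi+\varepsilon^4$ has a uniformly bounded inverse once $\varepsilon$ is fixed.

{\em Case $\kappa<r-1$.} Every term of $\ell$ or $s$ divides by a monomial of degree at least $r-1$ in $z$ alone or in $w$ alone. Hence $T(b)=\Phi+\varepsilon^4$.

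{\em Case $\kappa=r-1$.} Here $T(\ell)=0$. The monomials that involve both $z$ and $w$ are annihilated by $T(s)$. They span an invariant subspace on which $T(b)=\Phi+\varepsilon^4$. The other monomials span the invariant subspace
$$\bigoplus_j z^{\gamma_j}V_m\ \oplus\ \bigoplus_j w^{\gamma_j}V_m .$$
Identify each of the two summands with $V_m^r$, and let $\Phi'$ be the restriction of $\Phi+\varepsilon^4$ to the second. On this subspace
$$T(b)=\begin{pmatrix}\varepsilon^4I&\varepsilon^2\bigl(I-T_m(a)\bigr)\\ \varepsilon^2\Phi'&\Phi'\end{pmatrix}.$$
The Schur complement of $\Phi'$ is exactly
$$\varepsilon^4I-\varepsilon^4\bigl(I-T_m(a)\bigr)=\varepsilon^4\,T_m(a).$$

{\em Case $\kappa\ge r$.} Split the block into the span of the monomials free of $w$ and the span of the others. All terms of $\ell$ and $s$ change the degree in $w$. Therefore
$$T(b)=\begin{pmatrix}\varepsilon^4I&\varepsilon L_{12}+O(\varepsilon^2)\\ \varepsilon L_{21}+O(\varepsilon^2)&\Phi+O(\varepsilon)\end{pmatrix},$$
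where $L_{12},L_{21}$ are the off-diagonal blocks of $T(\ell)$. The lower right block has a uniformly bounded inverse, and its Schur complement is
$$-\varepsilon^2\bigl(L_{12}\Phi^{-1}L_{21}+O(\varepsilon)\bigr).$$
Let $v$ be a monomial free of $w$, and let $\Gamma(v)$ be the set of $\gamma$ such that $|\gamma|=r$ and $z^\gamma$ divides $v$. Then
$$L_{21}v=\sum_{\gamma\in\Gamma(v)}\frac{v}{z^\gamma}\,\psi_\gamma,\qquad \Phi^{-1}L_{21}v=\sum_{\gamma\in\Gamma(v)}\frac{v}{z^\gamma}\,w^\gamma .$$
The only term of $\ell$ that sends $vz^{-\gamma}w^\gamma$ to a monomial free of $w$ is $z^\gamma w^{-\gamma}$. Hence
$$L_{12}\Phi^{-1}L_{21}v=|\Gamma(v)|\,v .$$
Since $v$ has degree $\kappa\ge r$ in $z$, we have $|\Gamma(v)|\ge1$. So for small $\varepsilon$ the Schur complement has an inverse of norm at most $2\varepsilon^{-2}$.

By Lemma~\ref{schur}, the blocks with $\kappa\ne r-1$ have uniformly bounded inverses, and the blocks $(m,r-1)$ form a sequence equivalent to $(T_m(a))$. The operator $T_{m'}(b)$ is the orthogonal sum of the blocks with $m+\kappa=m'$, and the theorem follows.
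\end{proof}

Combining this with Theorem~\ref{systems} and Proposition~\ref{criterion}, we obtain our main result.

\begin{theorem}\label{main}
For every computable sequence $(c_k)$ of rational numbers in $[0,1]$, each of the behaviours {\em(a)} and {\em(b)} of Theorem~\ref{systems} is realized by a single equation
$$(f_0+cf_1)(\partial)\,u=g,\qquad x^\alpha \text{ divides } u,$$
where $f_0,f_1\in\Q[x_1,\ldots,x_7]$ are forms of degree $|\alpha|$.
\end{theorem}

\begin{corollary}\label{complete}
Consider Goursat problems with rational coefficients, either for single equations in $n\ge7$ variables or for square systems in $n\ge3$ variables. Formal well-posedness is $\Pi^0_1$-complete and holomorphic well-posedness is $\Sigma^0_2$-complete. Each hardness statement holds within one family $(F_0+cF_1,\alpha)$, and the second within a family whose members are all formally well posed.
\end{corollary}

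\begin{proof}
Proposition~\ref{criterion} expresses the two properties in the forms $\forall m$ and $\exists C\,\forall m$, with decidable conditions. A variable that occurs neither in $F$ nor in $x^\alpha$ replaces $T_m$ by $T_0\oplus\cdots\oplus T_m$. So we may take $n=7$ or $n=3$.

Let $\mathcal W_e$ be the $e$-th recursively enumerable set. Take a computable sequence that lists $0$ infinitely often and lists $1/(e+1)$ once for each element of $\mathcal W_e$. For $c=1/(e+1)$, the problem in (a) is formally well posed iff $\mathcal W_e$ is empty. The problem in (b) is holomorphically well posed iff $\mathcal W_e$ is finite. These two sets of indices are $\Pi^0_1$-complete and $\Sigma^0_2$-complete, respectively~\cite{Soare}.
\end{proof}

\begin{corollary}
There is a formally well posed Goursat problem for one homogeneous equation with integer coefficients in seven variables, and a convergent right-hand side, whose formal solution belongs to no Gevrey class.
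\end{corollary}

\begin{proof}
Use (b) with $c=0$ and the zero sequence, and clear denominators. Then $\|T_m^{-1}\|\ge2^{m^2/3}$ for infinitely many $m$. Choose $g$ as at the end of the proof of Proposition~\ref{criterion}. The norms $\|u^{(m)}\|=m!\,\|T_m^{-1}\|$ are not bounded by $C^{m+1}(m!)^s$ for any $C$ and $s$.
\end{proof}

\section{Conclusion}

By Corollary~\ref{complete}, neither the holomorphically well posed Goursat problems nor the remaining ones can be enumerated by an algorithm. So every effectively verifiable sufficient condition, such as the smallness condition of~\cite{Hormander}, misses some well posed problems. Likewise, every effectively verifiable obstruction misses some problems whose formal solutions diverge.

For square systems the number of variables is the least possible. With two variables, Proposition~\ref{two} shows that rational coefficients never cause divergence. It also shows that well-posedness is then a $\Pi^0_1$ property, and a decidable one given the results announced in~\cite{Baccetti,Skolem}.

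For a single equation we have not determined the least number of variables. The cases $3\le n\le6$ remain open.

\end{document}
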